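\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\f}{\varphi}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Embeddings in groups of fractions]
{Embedding groups in groups of fractions of semigroups with an identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all but an exponentially small proportion of the balanced semigroup identities of length $N$, every countable group embeds in a group generated by a $2$-generator subsemigroup that satisfies the identity. The same holds for the identity with which Ivanov and Storozhev answered two questions of Bergman.
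\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a cancellative semigroup in which a nontrivial identity $u\equiv v$ holds. Then $S$ has a group of fractions $SS^{-1}$, and this is the only group that contains $S$ and is generated by it, see \cite{M53}, \cite{NT63}. The identity is called {\em balanced} if each variable occurs equally often in $u$ and in $v$. The common length of $u$ and $v$ is then its {\em length}. An unbalanced identity makes $S$ periodic, hence a group, so $S$ can differ from $SS^{-1}$ only in the balanced case.

Bergman \cite{B81} asked whether $SS^{-1}$ must inherit the identities of $S$, and whether it must satisfy any nontrivial identity at all. An identity that is always inherited is called {\em transferable} \cite{M17}. Mal'tsev's nilpotency identities and the identities $x^ny^n\equiv y^nx^n$ are transferable \cite{M53}, \cite{KM92}. Macedo\'nska and S{\l}anina \cite{MS08} showed that all identities are inherited when the group is locally residually finite.

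Ivanov and Storozhev \cite{IS05} answered both questions in the negative. They constructed a finitely generated torsion-free group that contains a free group of rank $2$ and is generated by a subsemigroup satisfying the identity
\begin{multline}\label{OS}
A^{n+1^2}xA^{n+2^2}x\cdots A^{n+h^2}x\\
\equiv xA^{n-h^2(2h-3)}xA^{n+(2h-1)^2}xA^{n+(2h-2)^2}\cdots xA^{n+(h+1)^2},
\end{multline}
where $A=x^dy^d$ and $n\gg d\gg h\gg1$. This identity comes from Ol'shanskii and Storozhev \cite{OS96}. (The first exponent on the right is the one that makes \eqref{OS} balanced. In the arXiv version of \cite{IS05} it is misprinted with $(2h-3)^2$.)

We show that the free group can be replaced by any group, and \eqref{OS} by almost any balanced identity. Call an identity {\em universal} if every group $H$ embeds in a group $\GG$, generated by a subsemigroup $\Ss$ that satisfies the identity, in such a way that $\Ss$ is a $2$-generator semigroup if $H$ is countable, and $\GG$ is torsion-free if $H$ is. Taking $H$ free, we see that a nontrivial universal identity gives a negative answer to both of Bergman's questions.

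\begin{Th}
$(a)$ For every $r\ge2$ there is $c>0$ such that, for all sufficiently large $N$, the proportion of non-universal identities among the balanced identities of length $N$ in $x_1,\dots,x_r$ is at most $e^{-cN}$.

$(b)$ If $h$ is sufficiently large and $n$ is sufficiently large in terms of $h$, then the identity \eqref{OS} is universal for every $d\ge1$.
\end{Th}

The bound in $(a)$ is optimal up to the value of $c$, which we do not determine. Indeed, the identities $zx_1x_2\equiv zx_2x_1$ with $|z|=N-2$ force $\GG$ to be abelian, and their proportion is at least $r^{-N-2}$.

\section{Inductive Construction}

As in \cite{O89} and \cite{IS05}, we impose the values of the identity rank by rank. We do not use graded diagrams. Instead we follow the idea of Delzant and Gromov \cite{DG08} and Coulon \cite{C13} for periodic groups, and give the intermediate groups hyperbolic spaces with a common hyperbolicity constant. Our relators are not powers, and we control them by carrying two properties of positive words, (D2) and (D3) below, through the induction.

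Fix a sufficiently large integer $\ka$. The constants implied by $O(\cdot)$ are absolute and independent of $\ka$. Thus quantities $O(1)$ are much smaller than $\ka$, and quantities $O(\ka)$ are much smaller than $\ka^2$. For a given number $r\ge 2$ of variables, put
$$
L=\ka,\qquad R=\ka^5,\qquad \lambda=\frac1{r\ka^8},\qquad Q=\frac{6rR}\lambda .
$$

If $H$ is countable, the construction of Higman, Neumann and Neumann \cite{HNN} embeds it in a group $H_1=\la a,b\ra$ which is torsion-free if $H$ is. Here $H_1$ is an HNN extension with stable letter $b$, and $a$ is an element of infinite order of its base, so $\la a\ra\cap\la b\ra=1$. Put
$$
G(0)=\la H_1,t\mid t^{-1}at=b\ra,\qquad \Sigma=\{t,at\}.
$$
If $H$ is uncountable, put $H_1=H$, $G(0)=H*\la t\ra$ and $\Sigma=Ht$. In both cases $\Sigma$ generates $G(0)$, and $G(0)$ is torsion-free if $H$ is. Define $\f\colon G(0)\to\Z$ by $\f(H_1)=0$, $\f(t)=1$, and call $\f(g)$ the {\em level} of $g$.

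A {\em positive word} is a nonempty word in $\Sigma$. A {\em tuple} $P$ is an $r$-tuple of positive words, and $\|P\|$ is the greatest of their lengths. The {\em rank} of $P$ is the integer $k$ with $R^{k-1}\le\|P\|<R^k$. Let $u\equiv v$ be a balanced identity of length $N$, and let $w=uv^{-1}$. Define $G(k)$ to be the quotient of $G(0)$ by the relations $w(P)=1$ for all $P$ of rank at most $k$, and let $\GG$ be the direct limit of these groups. A tuple of rank $k$ is {\em essential} if $w(P)\ne1$ in $G(k-1)$. The image $\Ss$ in $\GG$ of the semigroup of positive words satisfies $u\equiv v$, and our main task is to show that $H$ survives in $\GG$.

Let $G$ be any quotient of $G(0)$ to which $\f$ descends, for example $G(k)$. Let $X$ be a Cayley graph of $G$ with respect to a possibly infinite generating set containing $\Sigma$. We denote its metric by $d$, and the supremum of $|\f|$ on the generating set by $\Lambda(X)$.

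A {\em positive path} is a path labelled by a word in $\Sigma$. We parametrize its vertices by their levels. So it is a map $\alpha$ from an interval of integers, its {\em domain}, to $G$, with $\f(\alpha(\tau))=\tau$. Translation by $g$ moves the domain by $\f(g)$. The {\em height} of $\alpha$ is the length of its domain, and its {\em span} is the distance between its ends. The height is at most $\Lambda(X)$ times the span. A positive path is always lifted to a positive path with the same label. Two positive paths $\alpha,\beta$ are {\em $D$-close} on $I$ if both are defined on $I$ and $d(\alpha(\tau),\beta(\tau))\le D$ for all $\tau\in I$. {\em Close} means $\ka$-close.

We call $X$ {\em directed} if the following hold for all positive paths $\alpha,\beta$ and all $D\ge0$.
\begin{enumerate}
\item[(D1)] Geodesic triangles are $\ka$-slim, and $\alpha$ is within Hausdorff distance $\ka$ of every geodesic joining its ends.
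\item[(D2)] If both ends of $\alpha$ lie within $D$ of $\beta$, and $\alpha(\tau)$ is at distance greater than $D+\ka$ from both ends of $\alpha$, then $\alpha$ and $\beta$ are close at $\tau$.
\item[(D3)] If $\f(g)=0$, if $g$ moves each end of $\alpha$ by at most $D$, and if the span of $\alpha$ exceeds $2D+\ka$, then $g=1$.
\end{enumerate}

\begin{lemma}\label{base}
The Cayley graph $X(0)$ of $G(0)$ with respect to $H_1\cup H_1t^{\pm1}H_1$ is directed, and $\Lambda(X(0))=1$.
\end{lemma}

\begin{proof}
The map $g\mapsto gH_1$ to the Bass--Serre tree has fibres of diameter at most $1$, and it preserves distances between different fibres. Since the level increases along a positive path, such a path maps to a geodesic. This gives (D1). If the ends of $\alpha$ lie within $D$ of $\beta$, then a vertex of $\alpha$ farther than $D+1$ from both ends has the same image as a vertex of $\beta$, necessarily of the same level. This gives (D2). It also shows that the element $g$ in (D3) fixes two consecutive edges of the image of $\alpha$. Their common stabilizer is conjugate to $\la a\ra\cap\la b\ra=1$ in the countable case, and edge stabilizers are trivial in the other case.
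\end{proof}

The positive paths that start at $g\in G$ and are labelled $u(P)$ and $v(P)$ are called {\em $P$-sides}, of {\em type} $u$ and $v$ respectively. The {\em relator} of either is the element $gw(P)g^{-1}$ of $G$. Two sides {\em agree} if they have the same type and the same relator.

We say that a balanced identity $u\equiv v$ of length $N$ has {\em small overlaps} if every variable occurs in $u$ at least $N/(2r)$ times and the following holds for all $H$ and $G$ as above.
\begin{enumerate}
\item[(O)] Let $X$ be directed, and let $P,P'$ be tuples such that $w(P)\ne1$ and $w(P')\ne1$ in $G$, $\|P'\|\le\|P\|$, and $\Lambda(X)\le Q\|P'\|$. If a $P$-side and a $P'$-side are close on an interval of length at least $\lambda N\|P'\|+3r\|P\|$, then they agree.
\end{enumerate}

In Section 3 we pass from one directed graph to the next. In Section 4 we verify (O) for the identities of the Theorem. In Section 5 we show that every sufficiently long identity with small overlaps is universal.

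\section{Inductive Step}

In this section $X$ is a directed Cayley graph of $G$, a set of tuples is fixed, and {\em side} means $P$-side for some $P$ in this set. We assume that there is $\ell\ge1$ such that:
\begin{enumerate}
\item[(S1)] every side has height at least $20L\ell$;
\item[(S2)] every subpath of height at least $\ell$ of a side has span at least $\ka^3$;
\item[(S3)] two sides that are close on an interval of length at least $\ell$ agree.
\end{enumerate}
Let $K$ be the normal subgroup generated by the relators of the sides, and let $\bar G=G/K$. From (D2), (S2) and (S3) we obtain the following.
\begin{enumerate}
\item[$(*)$] If two vertices of a side $U$, whose levels differ by at least $5\ell$, lie within $\ka^3/2$ of a side $V$, then $U$ and $V$ are close on an interval of length at least $\ell$, and so they agree.
\end{enumerate}

We use two standard facts about geodesic spaces with $\ka$-slim triangles, see \cite[Chs.~3, 10]{CDP} or \cite[Sect.~2]{C13}. First, a $\ka^3/2$-local $(1,O(\ka))$-quasigeodesic is a quasigeodesic, and each of its subpaths is within Hausdorff distance $O(\ka)$ of a geodesic with the same ends. Second, let a path have this last property, and let $z,z'$ be points of it nearest to $g,g'$. Then $d(z,z')\le d(g,g')+O(\ka)$. If $d(z,z')\ge\ka^2$, then the subpath between $z$ and $z'$ lies within $O(\ka)$ of any geodesic $[g,g']$.

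Let $\rho=gw(P)g^{-1}$ be a relator. The bi-infinite path through $g$ with periodic label $u(P)v(P)^{-1}$ consists of sides $U_i$, $i\in\Z$, of alternating types. They have a common domain $J$ and the common relator $\rho$, and $\rho U_i=U_{i+2}$. Divide $J$ into $L$ equal parts and round their midpoints down. The vertices of the $U_i$ at these $L$ levels are called {\em gates}. We number them $p_m$ along the path, so that $p_{iL+1},\dots,p_{iL+L}$ lie on $U_i$.

A gate of $U_i$ is at distance greater than $\ka^3/2$ from $U_{i\pm1}$, by $(*)$ applied to the gate and the common end of the two sides. Together with (S2), this shows that consecutive gates are at least $\ka^3/2$ apart. Moreover, $p_m$ lies within $2\ka$ of $[p_{m-1},p_{m+1}]$. This follows from (D1) if the three gates lie on one side. Suppose instead that, say, $p_{m-1},p_m\in U_i$ and $p_{m+1}\in U_{i+1}$, and let $q$ be the common end of these sides. Then $p_m$ is within $\ka$ of $[p_{m-1},q]$ and far from $[q,p_{m+1}]$, so the claim follows from slimness.

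Join consecutive gates by geodesics, invariantly under $\rho$. The resulting line $Y$ is an {\em axis} with relator $\rho_Y=\rho$. The two facts above apply to $Y$, and $[p_m,p_{m+1}]$ lies within $2\ka$ of the union of the sides containing its ends.

Let $\pi_Y(g)$ be the set of those $m$ for which $[p_m,p_{m+1}]$ contains a point of $Y$ nearest to $g$. For a set of vertices, $\pi_Y$ is the union of these sets. Put $d_Y(o,o')=\operatorname{diam}(\pi_Y(o)\cup\pi_Y(o'))$. This function satisfies the triangle inequality. The second fact gives the following.
\begin{enumerate}
\item[$(**)$] If $m\in\pi_Y(g)$, $m'\in\pi_Y(g')$ and $m'\ge m+2$, then $p_{m+1},\dots,p_{m'}$ lie within $O(\ka)$ of $[g,g']$. In particular, $d_Y(g,g')\le1$ if $d(g,g')\le\ka^2$.
\end{enumerate}

\begin{lemma}\label{oneside}
Let $\alpha$ be a positive path with ends $g,g'$, and let $m\in\pi_Y(g)$, $m'\in\pi_Y(g')$. Then no multiple of $L$ lies between $m$ and $m'$ at distance at least $3$ from both. In particular, $d_Y(g,g')\le L+4$. If $m,m'$ differ by $O(1)$ from the two ends of $[iL,(i+1)L]$, then $\alpha$ is close to $U_i$ on the middle third of $J$.
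\end{lemma}

\begin{proof}
If $iL$ were such a multiple, then $p_{iL-2},\dots,p_{iL+3}$ would lie within $O(\ka)$ of $\alpha$, by $(**)$ and (D1). The gates $p_{iL-1}$ and $p_{iL+2}$ have the same level $\tau$. By (D2), applied to subpaths of $U_{i-1}$ and $U_i$, both would lie within $\ka$ of $\alpha(\tau)$. But they are more than $\ka^3/2$ apart. The last assertion follows in the same way from $(**)$, (D2) and (S2).
\end{proof}

\begin{lemma}\label{axes}
If $Y,Y'$ are axes and $\operatorname{diam}\pi_Y(Y')\ge8$, then $\rho_Y=\rho_{Y'}$. The centralizer of a relator $\rho$ is $\la\rho\ra$.
\end{lemma}

\begin{proof}
By $(**)$, four gates on one side $U$ of $Y$ lie within $O(\ka)$ of $Y'$. By Lemma \ref{oneside}, applied to subpaths of $U$, they lie within $O(\ka)$ of the union of three sides of $Y'$. Two of them are near the same side $V$. By $(*)$, $U$ and $V$ are close on an interval of length at least $\ell$, and they agree.

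Let $g$ commute with $\rho=\rho_Y$. For every $j$ the axis $g^jY$ is $\rho$-invariant, so $\pi_Y(g^jY)$ is unbounded. By the above, $J$ meets $J+j\f(g)$ for every $j$, whence $\f(g)=0$. For $j=1$ we find that some $U_i$ is close to some $g\rho^eU_i$ on an interval of length at least $\ell$. By (S2) and (D3), $g\rho^e=1$.
\end{proof}

We can therefore choose, $G$-equivariantly, exactly one axis for each relator. Its gates are numbered up to a shift by a multiple of $2L$. From now on only these axes are used. An {\em object} is an element of $G$ or an axis. Put $\theta=20$. For distinct axes $Y,Y'$ and an object $o\ne Y$ we have:
\begin{enumerate}
\item[(P1)] $d_Y(o,o)\le7$, and $d_Y(o,\rho_Y^eo)\ge2L$ for $e\ne0$.
\item[(P2)] If $o\ne Y'$ and $d_Y(o,Y')>\theta$, then $d_{Y'}(o,Y)\le\theta$. If moreover $o\in G$, then $d(o,Y)<d(o,Y')$.
\end{enumerate}
Property (P1) follows from $(**)$, Lemma \ref{axes} and the equality $\rho_Yp_m=p_{m+2L}$. For (P2), take a vertex $g$ of $o$ and a point $z\in Y'$ nearest to $g$. By $(**)$, $[g,z]$ passes within $O(\ka)$ of two consecutive gates of $Y$. Hence $d(g,Y)<d(g,z)$. Also, $z$ is a point of $Y'$ nearest to each point of $[g,z]$, so $d_{Y'}(o,Y)\le7+1+7$.

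These are projection axioms in the sense of \cite{BBF}. The next proof is a version of the windmill argument of Dahmani, Guirardel and Osin \cite{DGO}, which was adapted to projections in \cite{D17} and \cite{CMM}.

\begin{lemma}\label{wind}
$(a)$ There is a function from $K$ to a well-ordered set, called complexity, with the following property. For every $g\in K\setminus\{1\}$ there are an axis $Y$ and $g_1\in\la\rho_Y\ra$ such that $d_Y(1,g)\ge2L-10\theta$ and $g_1^{-1}g$ has smaller complexity than $g$.

$(b)$ The group $K$ has a free basis consisting of relators, and every relator is conjugate in $K$ to a member of this basis.
\end{lemma}

\begin{proof}
We construct increasing sets of objects $\A_q$, starting with $\A_0=\{1\}$. Let $K_q$ be generated by the relators of the axes in $\A_q$. We require that $\A_q$ be $K_q$-invariant, and that $d_Y\le6\theta$ on $\A_q$ for every axis $Y\notin\A_q$.

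Call an axis $Y\notin\A_q$ {\em hidden} if there is an axis $Y'\notin\A_q\cup\{Y\}$ with $d_{Y'}(o,Y)>\theta$ for all $o\in\A_q$. Let $\B_q$ be the set of axes outside $\A_q$ that are not hidden, and let $\C=\A_q\cup\B_q$. These sets are $K_q$-invariant. If $Y\notin\A_q$ and $o\in\C\setminus\{Y\}$, then $d_Y(o,o')\le\theta$ for some $o'\in\A_q$. Hence $d_Y\le8\theta$ on $\C\setminus\{Y\}$. If $Y$ is hidden, then (P2) gives $d_Y\le2\theta$ on $\A_q$, and so $d_Y\le4\theta$ on $\C$.

Let $K_{q+1}$ be generated by $K_q$ and the relators of the axes in $\B_q$, and put $\A_{q+1}=K_{q+1}\C$. Every element of $K_{q+1}$ has the form
\begin{equation}\label{nf}
g=g_1\cdots g_mg_0,\qquad g_0\in K_q,\quad 1\ne g_i\in\la\rho_{Y_i}\ra,\quad Y_i\in\B_q,\quad Y_i\ne Y_{i+1}.
\end{equation}
Suppose $m\ge1$. Take objects $Y_0\ne Y_1$ and $Y_{m+1}\ne Y_m$ in $\C$, and put $o_0=Y_0$ and $o_i=g_1\cdots g_{i-1}Y_i$ for $1\le i\le m+1$. Consecutive objects $o_i,o_{i+1}$ lie in a common $K_{q+1}$-translate of $\C$. For $1\le j\le m$, (P1) gives
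$$
d_{o_j}(o_{j-1},o_{j+1})=d_{Y_j}(Y_{j-1},g_jY_{j+1})\ge2L-8\theta .
$$
If $i<j$, $o_i\ne o_j$ and $d_{o_j}(o_i,o_{j-1})\le\theta$, then $d_{o_j}(o_i,o_{j+1})>\theta$. So $o_i\ne o_{j+1}$ and, when $j<m$, (P2) gives $d_{o_{j+1}}(o_i,o_j)\le\theta$. By induction on $j-i$, and by symmetry, the $o_i$ are distinct and
\begin{equation}\label{chain}
d_{o_j}(o_0,o_{m+1})\ge2L-10\theta\qquad(1\le j\le m).
\end{equation}

Let $Y\notin\A_{q+1}$. All $K_{q+1}$-translates of $Y$ are hidden, so $d_Y(o_i,o_{i+1})\le4\theta$. By \eqref{chain} and (P2), each $o_j$ satisfies $d_Y(o_j,o_0)\le\theta$ or $d_Y(o_j,o_{m+1})\le\theta$. Hence $d_Y(o_0,o_{m+1})\le6\theta$. Any two members of $\A_{q+1}$ can be translated by $K_{q+1}$ to a pair $Y_0$, $g_1\cdots g_mY_{m+1}$ with $Y_0,Y_{m+1}\in\C$. If $m$ is minimal, then either $m=0$, or $Y_0\ne Y_1$ and $Y_{m+1}\ne Y_m$. Thus $\A_{q+1}$ has the required property.

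By (P2) and induction on $q$, an axis $Y\notin\A_q$ with $d(1,Y)\le q$ is not hidden. So every axis lies in some $\A_q$, and $K=\bigcup K_q$. Give $1$ the least complexity, and give $g\ne1$ the lexicographically least pair $(q,m)$ for which it has the form \eqref{nf}. Then \eqref{chain}, with $Y_0=1$, $Y_{m+1}=g_0$ and $j=1$, proves $(a)$.

The same inequality shows that a product \eqref{nf} with $m\ge1$ is nontrivial. So $K_{q+1}$ is the semidirect product of the free group on $\B_q$ by $K_q$. By Lemma \ref{axes}, $K_q$ acts freely on $\B_q$. Hence $K_{q+1}$ is the free product of $K_q$ and the free group on a set of orbit representatives. This proves $(b)$.
\end{proof}

\begin{lemma}\label{tors}
Every $g\in K\setminus\{1\}$ satisfies $d(1,g)>\ka^2$. If $G$ is torsion-free, then so is $\bar G$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{wind}$(a)$ and $(**)$. Suppose that $G$ is torsion-free and that $gK$ has prime order $p$. Put $E=\la g,K\ra$. A torsion-free group with a free subgroup of finite index is free, by the theorem of Stallings and Swan \cite{Sw69}. So $E$ is free, and $E\to E/K\cong\Z/p\Z$ lifts to a homomorphism $\psi\colon E\to\Z$.

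By Lemmas \ref{axes} and \ref{wind}$(b)$, the $K$-conjugacy classes of relators give a basis of $K/[K,K]$ on which $E/K$ acts freely. The image of $g^p$ is invariant under this action, so it is the norm of the image of some $f\in K$. Then $(f^{-1}g)^p\in[K,K]$. This contradicts $\psi(f^{-1}g)\ne0$.
\end{proof}

Let $\dot X$ be the Cayley graph of $G$ in which $g,g'$ are adjacent if $d(g,g')\le\ka^2$ or if they lie on a common axis. Let $\bar X$ be the Cayley graph of $\bar G$ with respect to the image of this generating set. Clearly
\begin{equation}\label{Lam}
\Lambda(\bar X)\le\ka^2\Lambda(X)+\sup\{\text{heights of sides}\}.
\end{equation}

We use Bowditch's criterion \cite[Proposition 3.1]{Bo14}. Suppose that each pair of vertices of a connected graph is contained in an assigned connected subgraph, that these subgraphs form $M$-slim triangles, and that they have diameter at most $M$ for pairs at distance at most $1$. Then the graph is hyperbolic, and the subgraphs are at bounded Hausdorff distance from geodesics, with constants depending only on $M$.

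The geodesics of $X$, regarded as paths in $\dot X$, satisfy these conditions with an absolute $M$, because a geodesic with ends on an axis lies within $O(\ka)$ of it. So there is an integer $\delta=O(1)$ such that triangles in $\dot X$ are $\delta$-slim, and such that geodesics of $X$ and positive paths are within Hausdorff distance $\delta$, in $\dot X$, of the geodesics of $\dot X$ with the same ends.

Call an edge of $\dot X$ a {\em $Y$-edge} if both its ends lie on $Y$. The ends of any other edge satisfy $d_Y\le7$. We claim that
\begin{equation}\label{bgi}
d_Y(g,g')=O(1)\quad\text{if a geodesic of $\dot X$ from $g$ to $g'$ has no $Y$-edge.}
\end{equation}
Indeed, the vertices of this geodesic within $\dot X$-distance $\delta+2$ of $Y$, together with their neighbours on it, lie in a subpath with $O(1)$ edges. For each of the at most two remaining subpaths, a geodesic of $X$ with the same ends stays at $X$-distance greater than $\ka^2$ from $Y$. By $(**)$, its ends satisfy $d_Y\le1$.

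We now lift polygons by bending them along axes, as in \cite{DHS}, \cite{CM} and \cite{ABMNR}.

\begin{lemma}\label{lift}
$(a)$ The graph $\bar X$ satisfies {\rm (D1)} with $\delta$ in place of $\ka$. The span of a positive path in $\bar X$ equals the span of its lift in $\dot X$.

$(b)$ Let $\bar\alpha,\bar\beta$ be positive paths in $\bar X$ whose ends can be paired, in either order, at distance at most $D$. Then they have lifts $\alpha,\beta$ for which one of the following holds in $X$.
\begin{enumerate}
\item[(i)] The paths $\alpha$ and $\beta$ are close at every $\tau$ such that $\bar\alpha(\tau)$ is at distance greater than $D+\delta+3$ from both ends of $\bar\alpha$.
\item[(ii)] There are sides $U,V$ of different types with a common domain, on the middle third of which $\alpha$ is close to $U$ and $\beta$ is close to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a closed path in $\bar X$ made of at most four segments, each designated as positive or as geodesic. We may assume that it starts at $1$. Lift it to a path in $\dot X$ from $1$ to some $g\in K$, keeping the labels of the positive segments, with the complexity of $g$ least possible. Geodesics lift to geodesics.

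Suppose that $g\ne1$, and take $Y$ and $g_1$ from Lemma \ref{wind}$(a)$. If a geodesic segment contained a $Y$-edge $(f,f')$, we could replace this edge by $(f,g_1^{-1}f')$ and translate the rest of the path by $g_1^{-1}$. This would be a lift ending at $g_1^{-1}g$. So there is no such edge. By \eqref{bgi}, the values of $d_Y$ on the pairs of ends of the positive segments sum to at least $2L-O(1)$.

By Lemma \ref{oneside}, this is impossible when at most one segment is positive. Thus geodesic triangles lift to closed paths, and so do bigons formed by a positive path and a geodesic. This proves $(a)$.

For $(b)$, use the quadrilateral formed by $\bar\alpha$, $\bar\beta$ and two geodesics of length at most $D$. If $g\ne1$, then along the lift the projection to $Y$ changes by $L+O(1)$ on each positive segment, in the same direction, and by $O(1)$ between them. By Lemma \ref{oneside}, the two ranges are $[(i-1)L,iL]$ and $[iL,(i+1)L]$ up to $O(1)$, for some $i$, and (ii) holds.

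If $g=1$, consider a geodesic quadrilateral in $X$ with the same corners as the lift. Each of its two sides joining $\alpha$ to $\beta$ stays within $\dot X$-distance $D+\delta$ of an end of $\alpha$. By (D1), every vertex of $\alpha$ at $\dot X$-distance greater than $D+\delta+1$ from both ends lies within $X$-distance $4\ka$ of $\beta$. Let $\tau$ be as in (i). Before and after $\alpha(\tau)$ there are vertices of $\alpha$ at $\dot X$-distance $2$ from it, hence at $X$-distance greater than $\ka^2$. They lie within $4\ka$ of $\beta$, and (D2) gives (i).
\end{proof}

\begin{lemma}\label{dir}
The graph $\bar X$ is directed.
\end{lemma}

\begin{proof}
Property (D1) is in Lemma \ref{lift}$(a)$. Put $M=10\delta+10$ and $\ka_0=M+13\delta$. If the ends of two positive paths in $\bar X$ are paired at distance at most $4\delta$, and the first path has span at least $M$, then their domains meet. This holds in both cases of Lemma \ref{lift}$(b)$.

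We prove (D2) with $\ka_0$ in place of $\ka$. Let the ends of $\bar\alpha$ lie within $D$ of $\bar\beta$, and let $\bar\alpha(\tau)$ be farther than $D+\ka_0$ from both ends. By Lemma \ref{lift}$(a)$, every vertex of $\bar\alpha$ farther than $D+3\delta$ from both ends lies within $4\delta$ of $\bar\beta$. Choose $\tau_1<\tau<\tau_2$ such that each $\bar\alpha(\tau_i)$ is at distance $M$ from $\bar\alpha(\tau)$. Choose $\bar\beta(\sigma_1),\bar\beta(\sigma),\bar\beta(\sigma_2)$ within $4\delta$ of $\bar\alpha(\tau_1),\bar\alpha(\tau),\bar\alpha(\tau_2)$. By the first paragraph,
$$
\min(\sigma_1,\sigma)\le\tau\le\max(\sigma,\sigma_2).
$$
So $\tau$ lies between $\sigma$ and one of the $\sigma_i$. Hence $\bar\beta(\tau)$ is defined, and it lies within $\delta$ of a geodesic of length at most $M+8\delta$ starting at $\bar\beta(\sigma)$. Its distance from $\bar\alpha(\tau)$ is therefore at most $\ka_0$.

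Now let $\bar g$ and $\bar\alpha$ satisfy the hypotheses of (D3). By what we have just proved, $\bar g$ moves by at most $\ka_0$ every vertex of $\bar\alpha$ farther than $D+\ka_0$ from both ends. Since $\ka_0=O(1)$, we may pass to a subpath and assume that $D=\ka_0$ and that $\bar\alpha$ has span at least $\ka/2$. Apply Lemma \ref{lift}$(b)$ to $\bar\alpha$ and $\bar g\bar\alpha$. The lifts are $\alpha$ and $g\alpha$ for some preimage $g$ of $\bar g$, and $\f(g)=0$. In case (ii), the sides $U$ and $g^{-1}V$ are $2\ka$-close on the middle third of their domain, contrary to $(*)$. In case (i), $g$ moves by at most $\ka$, in $X$, two vertices of $\alpha$ that are more than $\ka^2$ apart. Then $g=1$ by (D3) for $X$.
\end{proof}

Say that a positive path has {\em slope} at most $s$, where $s\ge1$, if the height of each of its subpaths is at most $s$ times its span.

\begin{lemma}\label{slope}
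Let a positive path $\beta$ have slope at most $s$ in $X$, and suppose that it is not close to any side on an interval of length at least $\ell$. Then its image has slope at most $\ka\ell+\ka^3s$ in $\bar X$.
\end{lemma}

\begin{proof}
Let $g,g'$ be adjacent in $\dot X$, and let $\beta'$ be the subpath of $\beta$ between vertices nearest, in $X$, to $g$ and $g'$. By Lemma \ref{lift}$(a)$, it suffices to bound the height of $\beta'$ by $\ka\ell+\ka^3s$, since we can then sum along a geodesic of $\dot X$.

The bound is clear if $\beta'$ has span at most $2\ka^2$. Otherwise $g,g'$ lie on an axis $Y$, and $\beta'$ lies within $O(\ka)$ of $Y$. By Lemma \ref{oneside}, $\beta'$ lies within $O(\ka)$ of the union of three sides. By (D2) and the hypotheses on $\beta$, the levels of two vertices of $\beta$ within $\ka^2$ of the same side differ by at most $\ell+O(\ka^2s)$. So $\beta'$ has height at most $3\ell+O(\ka^2s)$.
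\end{proof}

\section{Identities with Small Overlaps}

In this section $X$, $P$, $P'$ are as in (O), and $\Phi=\|P'\|$. Thus $\Lambda(X)\le Q\Phi$. We write $C(g)$ for the centralizer of $g$ in $G$. An element $g$ {\em shifts} a positive path $\alpha$ on an interval $I$ of its domain if $d\bigl(g\cdot\alpha(\tau),\alpha(\tau+\f(g))\bigr)\le4\ka$ whenever $\tau,\tau+\f(g)\in I$.

\begin{lemma}\label{comm}
$(a)$ Let $f,f'$ be conjugates of positive words. Then $\f$ is injective on $C(f)$, so $C(f)$ is abelian. If $C(f)\cap C(f')\ne1$, then $f$ and $f'$ commute. If $g\notin C(f)$, then $C(f)\cap C(gfg^{-1})=1$.

$(b)$ If $g,g'$ both shift $\alpha$ on an interval of length at least $|\f(g)|+|\f(g')|+40\ka Q\Phi$, then they commute.
\end{lemma}

\begin{proof}
$(a)$ We may assume that $f$ is a positive word. An element $g\in C(f)$ moves both $1$ and $f^m$ by $d(1,g)$, and $d(1,f^m)\to\infty$. By (D3), $\f(g)=0$ implies $g=1$.

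Next let $1\ne g\in C(f)\cap C(f')$. We may assume that $\f(g)>0$. Then $f^{\f(g)}=g^{\f(f)}$, and the abelian group $C(f^{\f(g)})$ contains both $f$ and $f'$. Finally, if $gfg^{-1}$ commutes with $f$, then it equals $f$, since the two have the same level.

$(b)$ For $\tau$ in an interval of length $40\ka Q\Phi$, both $gg'\cdot\alpha(\tau)$ and $g'g\cdot\alpha(\tau)$ lie within $8\ka$ of $\alpha(\tau+\f(gg'))$. The corresponding subpath has span at least $40\ka$, so (D3) applies to $(g'g)^{-1}gg'$.
\end{proof}

For a positive integer $B$, a {\em $B$-marker} is a word in $x_1,\dots,x_r$ that contains all the words $x_i^Mx_jx_i^M$, where $M=3B+1+40\ka Q$. The reversal of a $B$-marker is a $B$-marker.

\begin{lemma}\label{mark}
Let $\mu$ be a $B$-marker, let $\beta$ be a positive path labelled $\mu(P')$, and let $|\f(g)|\le B\Phi$. Suppose that $\beta$ and $g\beta$ are $2\ka$-close on the domain of $\beta$ shortened by $B\Phi$ at each end. Then $g=1$.
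\end{lemma}

\begin{proof}
Let $x$ be an entry of $P'$ of length $\Phi$. The identity is balanced, $w(P')\ne1$ and $C(x)$ is abelian, so some entry $y$ of $P'$ does not commute with $x$. Translate $\beta$, and conjugate $g$ accordingly, so that a subpath labelled $x^Myx^M$ starts at $x^{-M}$. On the first subpath $x^M$, shortened by $B\Phi$ at each end, both $g$ and $x$ shift $\beta$. On the second, shortened in the same way, both $g$ and $yxy^{-1}$ do. By Lemma \ref{comm}, $g\in C(x)\cap C(yxy^{-1})=1$.
\end{proof}

We now describe the properties of random words that we need. Let $z^*$ denote the reversal of a word $z$. Fix a $2$-marker $\mu$, and put
$$
W=|\mu|+2,\qquad \nu=(x_1\cdots x_r)^W,\qquad B=|\nu|.
$$
Fix a $2B$-marker $\mu'$ that begins with $\nu$, and put
$$
\omega=\mu'(x_1\cdots x_r)^{|\mu'|+B},\qquad
T=(\nu^*\omega)(\nu^*\omega)\,x_1(\nu^*\omega)\,x_2(\nu^*\omega)\cdots x_r(\nu^*\omega),
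$$
$$
\gamma=\frac{\lambda}{8Wr^{2W+1}},\qquad \eta=\frac{\gamma}{2|T|r^{|T|}} .
$$
All these depend only on $r$.

A {\em schedule} consists of integers $a_0,b_0$ and two assignments $l,l'$ of positive integer weights to the variables. For a schedule we put $\Phi=\max l'$, and we let $x_*$ be the first variable with $l'(x_*)=\Phi$. Given words $z,z'$, let $a_i-a_0$ be the $l$-weight of the first $i$ letters of $z$, and let $b_j-b_0$ be the $l'$-weight of the first $j$ letters of $z'$. Let $j(\tau)$ be the least $j$ with $b_j\ge\tau$. A word {\em reads $\xi$ at $j$} if an occurrence of $\xi$ immediately follows its first $j$ letters. For $\tau\ge b_0$ we have, whenever the terms are defined,
\begin{equation}\label{stop}
\tau\le b_{j(\tau)}<\tau+\Phi,\qquad j(\tau+W\Phi)\ge j(\tau)+W .
\end{equation}

Pair off the occurrences of each variable in $z$: the first with the second, the third with the fourth, and so on. If the letters in positions $i+1$ and $i'+1$ are paired, we call $(a_i+qW\Phi,\ a_{i'}+qW\Phi)$ a {\em twin} for each integer $q\ge0$ with $(q+1)W\Phi\le a_{i+1}-a_i$. The numbers that occur in twins differ pairwise by at least $W\Phi$.

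Consider the following conditions on words $u,v$ of length $N$.
\begin{enumerate}
\item[(G1)] Every variable occurs in $u$ at least $N/(2r)$ times. Every subword of $u$ or $v$ of length at least $\gamma N$ contains at least $\eta N$ disjoint copies of $T$.
\item[(G2)] Take any $z,z'\in\{u,v\}$, any schedule, any interval of indices in $[0,N]$, and any word $\xi$ with $|\xi|\le W$. Let $E$ be the set of the numbers $j=j(a_i)\le N-W$ such that $i$ is in the interval, $z$ reads $\nu$ at $i$ and, if $z$ and $z'$ are of the same type, $j\ge i+B$. If $|E|\ge\eta N/(3B)$, then $z'$ reads $\xi$ at some $j\in E$. The same holds for $u^*,v^*$ in place of $u,v$.
\item[(G3)] Take any $z'\in\{u,v\}$, any word $z$ with $|z|\le\gamma N$, and any schedule with $b_0\le a_0$ and $a_{|z|}\le b_N$. If there are at least $\lambda N/(4W)$ twins, then for one of them, $(\tau,\tau')$, the word $z'$ reads $\mu$ at $j(\tau)$ and $x_*\mu$ at $j(\tau')$.
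\end{enumerate}

\begin{lemma}\label{prob}
There is $c=c(r)>0$ such that, for all large $N$, conditions {\rm (G1)--(G3)} hold for all but a proportion at most $e^{-cN}$ of the balanced identities of length $N$.
\end{lemma}

\begin{proof}
Choose $u,v$ independently and uniformly. By the Cauchy--Schwarz inequality, the identity is balanced with probability at least $(N+1)^{-r}$. So it suffices to show that each condition fails with exponentially small probability. For (G1) this is Chernoff's bound, after the subword is cut into blocks of length $|T|$.

Conditions (G2) and (G3) depend on a schedule only through the signs of the linear forms in its $2r+2$ entries with integer coefficients of absolute value at most $2N$. (In (G3), every letter of $z$ has weight at most $b_N-b_0\le N\Phi$.) A family of $M$ linear forms in $2r+2$ variables has at most $(2M+1)^{2r+2}$ sign patterns. So it is enough to consider a fixed list of schedules, of size polynomial in $N$.

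Fix the data in (G2). Reveal $z$ if its type differs from that of $z'$, and then reveal $z'$ letter by letter. Whether $j\in E$ is known after $j$ letters. For equal types this is ensured by the condition $j\ge i+B$. On reaching an element of $E$, reveal the next $W$ letters, and then continue. Each such trial reads $\xi$ with conditional probability at least $r^{-W}$, and there are at least $|E|/W$ trials. The probability of failure is thus at most $(1-r^{-W})^{\eta N/(3BW)}$. There are only polynomially many choices of the data.

Fix the data in (G3), and extend $z'$ to an infinite random word. The numbers $j(\tau)$, for $\tau$ occurring in a twin, are stopping times. By \eqref{stop} they are at least $W$ apart, so the blocks of $W$ letters that follow them are independent and uniform. When $a_{|z|}\le b_N$, these blocks lie within the first $N$ letters. The probability of failure is therefore at most
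$$
(1-r^{-2W})^{\lambda N/(4W)}\le e^{-2r\gamma N}.
$$
There are at most $r^{\gamma N+1}\le re^{r\gamma N}$ words $z$, and the lemma follows.
\end{proof}

\begin{lemma}\label{gen}
A balanced identity that satisfies {\rm (G1)--(G3)} has small overlaps.
\end{lemma}

\begin{proof}
Let a $P$-side $\alpha$ of type $z$ and a $P'$-side $\beta$ of type $z'$ be close on an interval $I$ of length at least $\lambda N\Phi+3r\|P\|$. Use the schedule given by the initial levels of $\alpha,\beta$ and the lengths of the entries of $P,P'$. We first prove the following.
\begin{enumerate}
\item[$(\dagger)$] If $[\tau,\tau+W\Phi]$ and $[\tau',\tau'+W\Phi]$ lie in $I$, and $\alpha$ has the same label on both, then $z'$ cannot read both $\mu$ at $j(\tau)$ and $x_*\mu$ at $j(\tau')$.
\end{enumerate}
Otherwise $\beta$ has subpaths labelled $\mu(P')$ within these two intervals, starting at levels in $[\tau,\tau+\Phi)$ and $[\tau'+\Phi,\tau'+2\Phi)$. Translate the second by $\alpha(\tau)\alpha(\tau')^{-1}$. The two paths are then $2\ka$-close on their common domain, and their initial levels differ by a number strictly between $0$ and $2\Phi$. This contradicts Lemma \ref{mark}.

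Let $z_0$ be the subword of $z$ formed by the letters whose intervals $[a_{i-1},a_i]$ lie in $I$. Its weight is at least $|I|-2\|P\|$. Suppose that $|z_0|\le\gamma N$. At most $r$ letters of $z_0$ are unpaired. So the intervals of length $W\Phi$ that start at the members of its twins have total length at least
$$
|I|-(r+2)\|P\|-\gamma NW\Phi\ge\lambda N\Phi/2 .
$$
Hence there are at least $\lambda N/(4W)$ twins, and (G3) contradicts $(\dagger)$. Therefore $|z_0|>\gamma N$, and $z_0$ contains at least $\eta N$ disjoint copies of $T$.

Consider the positions $i$ at which $z$ reads a copy of $\nu$ lying in $z_0$. Since $\nu(P)$ has length at least $W\Phi$, the intervals $[a_i,a_i+W\Phi]$ lie in $I$, and $\alpha$ has the same label on all of them. By $(\dagger)$, one of the words $\mu$, $x_*\mu$ is read by $z'$ at none of the $j(a_i)$. By \eqref{stop}, $j(a_i)\le N-W$, and each value of $j(a_i)$ arises from at most $B$ of these positions. So (G2) shows that, with fewer than $\eta N/3$ exceptions $i$, the types $z,z'$ are the same and $j(a_i)<i+B$. Thus $z=z'$, and $a_i\le b_i+B\Phi$ for the non-exceptional $i$.

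Reading from right to left, we find in the same way that $a_i\ge b_i-B\Phi$ for all but fewer than $\eta N/3$ of the positions $i$ that immediately follow a copy of $\nu^*$ in $z_0$.

In each of the disjoint copies of $T$, mark the $r+2$ positions between the displayed factors $\nu^*$ and $\omega$. In some copy no marked position is exceptional, so $|a_i-b_i|\le B\Phi$ at all its marked positions. For these $i$, put $c_i=\alpha(a_i)^{-1}\beta(b_i)$.

The word $\omega(P)$ has length at least $(|\mu'|+B)\Phi$. Hence the path that starts at $c_i$ and is labelled $\mu'(P')$ is close, at all its nonnegative levels, to the path that starts at $1$ and is labelled $\omega(P)$. Since $|\f(c_i)|\le B\Phi$, Lemma \ref{mark} shows that all the $c_i$ are equal to one element $c$.

It follows that $\xi(P')=c^{-1}\xi(P)c$ when $\xi$ is the word between two consecutive marked positions. These words are $\omega\nu^*$ and $\omega x_1\nu^*,\dots,\omega x_r\nu^*$. They generate the free group on $x_1,\dots,x_r$, because the subgroup they generate contains every $\omega x_j\omega^{-1}$. So $P'=c^{-1}Pc$ in $G$. Going back along $z$ from a marked position, we get $\beta(b_0)=\alpha(a_0)c$. Thus $\alpha$ and $\beta$ agree.
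\end{proof}

\begin{lemma}\label{expl}
Let $r=2$, $d=1$ and $h\ge100/\lambda$. For all sufficiently large $n$, the identity \eqref{OS} has small overlaps.
\end{lemma}

\begin{proof}
The identity is balanced because $\sum_{i\le2h-1}i^2-2\sum_{i\le h}i^2=h^2(2h-3)$. Its length satisfies $N\ge2hn$, and each variable occurs at least $N/4$ times on each side. Put $M=10^4+40\ka Q$. Take $n\ge100M$ so large that all exponents in \eqref{OS} lie in $[n/2,2n]$.

Write $P=(x,y)$, $P'=(x',y')$, $A=xy$ and $A'=x'y'$. The {\em blocks} of a $P$-side are the subpaths labelled by the displayed powers of $A$. A {\em junction} is a subpath labelled $x$ between two blocks. The {\em period} of a block starting at $f$ is $fAf^{-1}$. The same terms apply to $P'$. Since $w(P),w(P')\ne1$, Lemma \ref{comm}$(a)$ shows that the periods of consecutive blocks have trivially intersecting centralizers.

{\em Claim.} Let $\|P\|\le1000\Phi$, and let a $P$-side $\alpha$ and a $P'$-side $\beta$, starting at $g$ and $g'$, be $2\ka$-close on an interval $I$ of length at least $100n\Phi$. Then they have the same type, and $P'=c^{-1}Pc$ for $c=g^{-1}g'$.

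If a block of $\alpha$ and a block of $\beta$ share a subinterval of $I$ of length $M\Phi$, their periods commute by Lemma \ref{comm}$(b)$. So no block shares such intervals with two consecutive blocks of the other side. Hence each junction of either side that lies in $I$, at least $10M\Phi$ from its ends, starts within $4M\Phi$ levels of the start of a junction of the other side. All blocks have height at least $50M\Phi$, and those of $\beta$ have height at most $4n\Phi$. We therefore obtain four consecutive junctions of $\beta$ matched with four consecutive junctions of $\alpha$, and the corresponding adjacent blocks have commuting periods.

Let $f,f'$ be the initial vertices of matched junctions of $\alpha,\beta$, and put $c=f^{-1}f'$. Then
$$
cA'c^{-1}\in C(A),\qquad c\,x'A'x'^{-1}c^{-1}\in C(xAx^{-1}).
$$
Since $\f$ is injective on these centralizers, the two elements do not depend on the matched pair. Since $C(A')\cap C(x'A'x'^{-1})=1$, neither does $c$.

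A block between two junctions has exponent $n+i^2$, where $i$ increases by $1$ from each such block to the next, if we take $i>0$ in $u$ and $i<0$ in $v$. So for some $i,i'$ we have
$$
xA^{n+(i+j)^2}=c\,x'A'^{\,n+(i'+j)^2}c^{-1}\qquad(j=0,1,2).
$$
Apply $\f$. Second differences in $j$ give $\f(A)=\f(A')$, and then first differences give $i=i'$. Hence the types are the same, $A=cA'c^{-1}$ and $x=cx'c^{-1}$. Going back along the sides, we get $g'=gc$. The Claim is proved.

Now let $\alpha,\beta$ be close on an interval $I$ of length at least $\lambda N\Phi+6\|P\|\ge200n\Phi+6\|P\|$. If $\|P\|\le1000\Phi$, they agree by the Claim. Suppose that $\|P\|>1000\Phi$. Then some block of $\alpha$ meets $I$ in an interval of length at least $\f(A)+100n\Phi$. This is clear if $I$ contains a whole block. Otherwise $I$ is covered by at most two blocks and one subpath labelled $x$, and we use $\f(A)\le2\|P\|$.

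Let $f$ be the period of this block. Then $\beta$ and $f\beta$ are $2\ka$-close on an interval of length at least $100n\Phi$. By the Claim, applied with $P'$ in place of $P$, a conjugate of $f$ commutes with both $x'$ and $y'$. By Lemma \ref{comm}$(a)$, $x'$ and $y'$ commute, contrary to $w(P')\ne1$.
\end{proof}

\section{Proof of Theorem}

Condition (O) does not apply directly to the tuples of rank $k$ in the graph built for $G(k-1)$, because $\Lambda$ is too large there. We will lift an overlap to an earlier graph, in which (O) does apply.

\begin{lemma}\label{main}
For every $r\ge2$ there is $N_0$ such that every identity in $r$ variables, of length $N\ge N_0$ and with small overlaps, is universal.
\end{lemma}

\begin{proof}
Assume that $\lambda N\ge3r$, and put $\ell_k=3\lambda NR^k$. A {\em side of rank $k$} is a $P$-side, where $P$ is essential of rank $k$. Starting from $X(0)$, we construct directed Cayley graphs $X(k)$ of $G(k)$ with $\Lambda(X(k))\le2NR^k$. At the same time we prove the following for $k\ge1$.
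\begin{enumerate}
\item[(A$_k$)] Let $P,P'$ be essential, let $P'$ have rank $k$, and let $\|P'\|\le\|P\|$. If a $P$-side and a $P'$-side are close in $X(k-1)$ on an interval of length at least $2\lambda NR^k+3r\|P\|$, then they agree.
\item[(B$_k$)] The sides of rank $k$ satisfy (S1)--(S3) in $X(k-1)$ with $\ell=\ell_k$.
\end{enumerate}
Given (B$_k$), we define $X(k)$ as the graph $\bar X$ of Section 3. It is directed by Lemma \ref{dir}, and $\Lambda(X(k))\le2\ka^2NR^{k-1}+NR^k\le2NR^k$ by \eqref{Lam}.

Suppose that (A$_j$) and (B$_j$) hold for $j<k$, and let $P'$ be essential of rank $k$. Let $i\ge0$ be the least integer with $3rR^k\le\lambda NR^{i+1}$. Then $i\le k-1$. If $i>0$, then
\begin{equation}\label{min}
\lambda NR^i<3rR^k,
\end{equation}
so $\Lambda(X(i))\le2NR^i\le QR^{k-1}\le Q\|P'\|$. The bound $\Lambda(X(i))\le Q\|P'\|$ also holds if $i=0$.

Let $i<j<k$. We claim that
\begin{enumerate}
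\item[$(\ddagger)$] in $X(j-1)$, no $P'$-side is close to a side of rank $j$ on an interval of length at least $\ell_j$.
\end{enumerate}
Indeed, $\ell_j\ge2\lambda NR^j+3r\|P'\|$. So by (A$_j$) two such sides would agree, and then $w(P')=1$ in $G(j)$. But $P'$ is essential.

Put $s_i=\Lambda(X(i))$ and $s_j=\ka\ell_j+\ka^3s_{j-1}$ for $i<j<k$. By $(\ddagger)$ and Lemma \ref{slope}, a $P'$-side has slope at most $s_j$ in $X(j)$ for $i\le j<k$. With $m=k-1-i$, the recursion gives
$$
s_{k-1}\le2\ka\ell_{k-1}+\ka^{3m}s_i .
$$
The last term is at most $\ell_{k-1}$. For $i=0$ this holds because $s_0=1\le\ell_0$. For $i>0$ we have $s_i\le\ell_i/\lambda$, so the term is at most $\ell_{k-1}/(\lambda\ka^{2m})$. Here $R^{m+1}>\lambda N/(3r)$ by \eqref{min}, so $\lambda\ka^{2m}\ge1$ once $N_0$ is large enough. Since $s_j\ge2s_{j-1}$, we conclude that
\begin{equation}\label{sum}
s_i+\dots+s_{k-1}\le2s_{k-1}\le6\ka\ell_{k-1}=6\ell_k/\ka^4 .
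\end{equation}

We prove (A$_k$). Suppose that a $P'$-side and a $P$-side are close in $X(j)$ on an interval, where $i<j<k$. Apply Lemma \ref{lift}$(b)$ with $D=\ka$ to their restrictions to this interval, taking the $P'$-side as the first path. Case (ii) is excluded by $(\ddagger)$ and (S1). So the two sides have lifts that are close in $X(j-1)$ on an interval shorter by at most $2((\ka+\delta+3)s_j+1)\le3\ka s_j$.

Do this for $j=k-1,\dots,i+1$. By \eqref{sum}, the total loss is less than $\ell_k/3=\lambda NR^k$. We obtain lifts that are close in $X(i)$ on an interval of length at least $\lambda N\|P'\|+3r\|P\|$. Both $w(P)$ and $w(P')$ are nontrivial in $G(i)$, since $P$ and $P'$ are essential of rank greater than $i$. By (O) the lifts agree, and hence so do the original sides.

We prove (B$_k$). A side of rank $k$ has height at least $NR^{k-1}/(2r)=\ka^3\ell_k/6$, which gives (S1). Its slope in $X(k-1)$ is at most $\ell_k/\ka^3$ by \eqref{sum}, which gives (S2). Finally, (S3) follows from (A$_k$), because $3rR^k\le\lambda NR^k$. The induction is complete.

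The generating set of each $X(k)$ contains the image of $H$. By Lemma \ref{tors}, $H$ embeds in every $G(k)$, and every $G(k)$ is torsion-free if $H$ is. Both properties pass to the direct limit $\GG$. The subsemigroup $\Ss$ generated by $\Sigma$ generates $\GG$ as a group and satisfies $u\equiv v$. If $H$ is countable, then $|\Sigma|=2$.
\end{proof}

{\em Proof of Theorem.} Part $(a)$ follows from Lemmas \ref{prob}, \ref{gen} and \ref{main}. For $d=1$, part $(b)$ follows from Lemmas \ref{expl} and \ref{main}. For general $d$, the identity \eqref{OS} is obtained from the one with $d=1$ by the substitution $y\mapsto x^{d-1}y^d$, so it holds in the same semigroups $\Ss$. \qed

\begin{thebibliography}{99}

\bibitem{ABMNR} C. Abbott, D. Berlyne, G. Mangioni, T. Ng and A.J. Rasmussen, {\em Random quotients preserve acylindrical and hierarchical hyperbolicity}, arXiv:2507.16677.

\bibitem{B81} G.M. Bergman, {\em Hyperidentities of groups and semigroups}, Aequationes Math. {\bf 23} (1981), 50--65.

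\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, {\em Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES {\bf 122} (2015), 1--64.

\bibitem{Bo14} B.H. Bowditch, {\em Uniform hyperbolicity of the curve graphs}, Pacific J. Math. {\bf 269} (2014), 269--280.

\bibitem{CM} M. Clay and J. Mangahas, {\em Hyperbolic quotients of projection complexes}, arXiv:2005.14232.

\bibitem{CMM} M. Clay, J. Mangahas and D. Margalit, {\em Right-angled Artin groups as normal subgroups of mapping class groups}, arXiv:2001.10587.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, {\em G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{C13} R. Coulon, {\em Small cancellation theory and Burnside problem}, arXiv:1302.6933.

\bibitem{D17} F. Dahmani, {\em The normal closure of big Dehn twists, and plate spinning with rotating families}, arXiv:1703.08968.

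\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, {\em Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no. 1156.

\bibitem{DHS} F. Dahmani, M. Hagen and A. Sisto, {\em Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 151} (2021), 28--51.

\bibitem{DG08} T. Delzant and M. Gromov, {\em Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. {\bf 1} (2008), 804--836.

\bibitem{HNN} G. Higman, B.H. Neumann and H. Neumann, {\em Embedding theorems for groups}, J. London Math. Soc. {\bf 24} (1949), 247--254.

\bibitem{IS05} S.V. Ivanov and A.M. Storozhev, {\em On identities in groups of fractions of cancellative semigroups}, Proc. Amer. Math. Soc. {\bf 133} (2005), 1873--1879; arXiv:math/0312493.

\bibitem{KM92} J. Krempa and O. Macedo\'nska, {\em On identities of cancellative semigroups}, Contemp. Math. {\bf 131} (1992), Part 3, 125--133.

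\bibitem{M17} O. Macedo\'nska, {\em On non-Hopfian groups of fractions}, Open Math. {\bf 15} (2017), 398--403.

\bibitem{MS08} O. Macedo\'nska and P. S{\l}anina, {\em GB-problem in the class of locally graded groups}, Comm. Algebra {\bf 36} (2008), 842--850.

\bibitem{M53} A.I. Mal'tsev, {\em Nilpotent semigroups}, Uchen. Zap. Ivanovsk. Ped. Inst. {\bf 4} (1953), 107--111.

\bibitem{NT63} B.H. Neumann and T. Taylor, {\em Subsemigroups of nilpotent groups}, Proc. Roy. Soc. Ser. A {\bf 274} (1963), 1--4.

\bibitem{O89} A.Yu. Ol'shanskii, {\em Geometry of defining relations in groups}, Nauka, 1989; English translation, Kluwer, 1991.

\bibitem{OS96} A.Yu. Ol'shanskii and A. Storozhev, {\em A group variety defined by a semigroup law}, J. Austral. Math. Soc. Ser. A {\bf 60} (1996), 255--259.

\bibitem{Sw69} R.G. Swan, {\em Groups of cohomological dimension one}, J. Algebra {\bf 12} (1969), 585--610.

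\end{thebibliography}

\end{document}
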